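\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremABC}{Theorem}
\renewcommand{\thetheoremABC}{\Alph{theoremABC}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}

\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}

\title[Degree of commutativity of linear groups]{The degree of
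commutativity of linear groups without infinite abelian normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antol\'in, Martino and Ventura conjectured that, in every Cayley graph of
a finitely generated group of exponential growth, the proportion of
commuting pairs in the ball of radius $n$ tends to zero. We prove this,
with a polynomial rate, for all linear groups over arbitrary fields that
have no infinite abelian normal subgroup. Examples are the groups
$\SL_d(\mathbb{Z})$ and their finitely generated Zariski-dense subgroups.

The proof rests on a density inequality that holds in all finitely
generated groups and comes from exchanging the initial segments of two
words. The inequality also yields an algebraic obstruction to positive
degree of commutativity. From it we deduce the conjecture for all groups
with positive first $\ell^2$-Betti number.
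\end{abstract}

\maketitle

\section{Introduction}

Consider a group $G$ with a finite generating set $S$. Write $B_S(n)$ for
the set of elements of word length at most $n$, and $\mu_n$ for the uniform
probability measure on $B_S(n)$. We put
\[
  \dc_{S,n}(G) = (\mu_n \times \mu_n)
  \big( \{ (x,y) \in G \times G \mid xy = yx \} \big).
\]
The \emph{degree of commutativity} of $G$, introduced by Antol\'in, Martino
and Ventura~\cite{AMV}, and the \emph{density} of a subset $X \subseteq G$
are
\[
  \dc_S(G) = \limsup_{n \to \infty} \dc_{S,n}(G)
  \qquad \text{and} \qquad
  \delta_S(X) = \limsup_{n \to \infty} \mu_n(X).
\]

If $|B_S(n+1)|/|B_S(n)| \to 1$, the measures $\mu_n$ are asymptotically
invariant. In that case $\dc_S(G)$ is positive exactly when $G$ is
virtually abelian, as shown in~\cite{AMV} for residually finite groups and
by Tointon~\cite{To} in general. Groups of exponential growth do not
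satisfy this hypothesis, and they are the subject of the following
conjecture.

\begin{conjecture}[Antol\'in, Martino and Ventura~\cite{AMV}]
\label{conj}
If $G$ has exponential word growth, then $\dc_S(G) = 0$ for every finite
generating set $S$.
\end{conjecture}

The conjecture holds for hyperbolic groups~\cite{AMV}. For particular
generating sets it was verified by Valiunas~\cite{Va} for graph products and
by Cox~\cite{Co} for lamplighter groups. De las Heras, Klopsch and
Zozaya~\cite{HKZ} proved it for all wreath products $H \wr \mathbb{Z}$ and
all generating sets. For acylindrically hyperbolic groups, the generic
elements of arbitrary word balls have recently been described by
Choi~\cite{Ch} and by Ding and Yang~\cite{DY}.

These results draw either on negative curvature or on an explicit
description of the group elements. None of them applies to lattices of
higher rank, such as $\SL_d(\mathbb{Z})$ with $d \ge 3$. Our main theorem
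covers these and many other linear groups.

\begin{theoremABC} \label{thm:linear}
Let $G$ be an infinite finitely generated linear group, over any field,
that has no infinite abelian normal subgroup. Then $\dc_S(G) = 0$ for every
finite generating set $S$ of $G$. More precisely, there are constants
$\kappa = \kappa(G) > 0$ and $C = C(G,S)$ such that
\[
  \dc_{S,n}(G) \le C n^{-\kappa} \qquad \text{for all } n \in \mathbb{N}.
\]
\end{theoremABC}

The hypothesis is satisfied by every infinite finitely generated
Zariski-dense subgroup of a semisimple algebraic group. In particular, by
the Borel density theorem, it is satisfied by all lattices in non-trivial
connected linear semisimple Lie groups without compact factors. No
discreteness assumption is needed.

Theorem~\ref{thm:linear} is derived from a result on densities of subgroups
in which linearity plays no part.

\begin{definition}
Let $F \subseteq G$ be finite and non-empty, and let $M \in \mathbb{N}$.
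Two subgroups $H, K \le G$ are \emph{$(F,M)$-transverse} if for all
$g,h \in G$ there exists $f \in F$ with $|H^g \cap K^{hf}| \le M$. The case
$H = K$ is allowed.
\end{definition}

\begin{theoremABC} \label{thm:density}
Let $G$ be a group with finite generating set $S$, and suppose that $G$ is
not virtually nilpotent. For all $F$ and $M$ there is a sequence
$\varepsilon_n \to 0$ such that
\[
  \mu_n(H) \, \mu_n(K) \le \varepsilon_n
\]
for all $n \in \mathbb{N}$ and all $(F,M)$-transverse subgroups
$H, K \le G$. If $G$ has exponential word growth, one can take
$\varepsilon_n = C/n$ for a constant $C$.
\end{theoremABC}

As in~\cite{HKZ}, we bound a density by producing many perturbations that
lie in a slightly larger ball and from which the original data can be
recovered. The new point is to perturb two elements at once. We cut words
for $x \in H$ and $y \in K$ at the same position and exchange their initial
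segments, an operation familiar from lattice path counting~\cite{GV}. The
outcome has the form $(cx, c^{-1}y)$, and it determines $c$ up to an element
of $H \cap K^c$. No information about geodesics is required.

For Theorem~\ref{thm:linear} we combine this with a fact about semisimple
algebraic groups: two commuting closed subgroups have finite intersection
once one of them is replaced by a generic conjugate
(Proposition~\ref{pro:generic}).

Theorem~\ref{thm:density} also shows that any infinite group with positive
degree of commutativity retains a weak form of an infinite abelian normal
subgroup.

\begin{theoremABC} \label{thm:general}
Let $G$ be an infinite group with $\dc_S(G) > 0$ for some finite generating
set $S$. Then for every finite set $F \subseteq G$ and every
$m \in \mathbb{N}$ there are $m$-element subsets $E, E' \subseteq G$ such
that
\[
  |C_G(E) \cap C_G(E')^f| \ge m \qquad \text{for all } f \in F.
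\]
\end{theoremABC}

\begin{corollary} \label{cor:betti}
If a finitely generated group $G$ has positive first $\ell^2$-Betti number,
then $\dc_S(G) = 0$ for every finite generating set $S$.
\end{corollary}

The corollary applies, for instance, to the infinite torsion groups
of~\cite{LO} and the infinite simple groups of~\cite{OT}, which are neither
linear nor acylindrically hyperbolic.

The decay in Theorems~\ref{thm:linear} and~\ref{thm:density} cannot in
general be faster than polynomial.

\begin{example}
Let $G = H \times K$, where $H$ and $K$ are free of rank two, and let $S$ be
the union of two free bases. Then $G$ is linear and has no non-trivial
abelian normal subgroup, and $H, K$ are $(\{1\},1)$-transverse. Up to
bounded factors, $B_S(n)$ has $n 3^n$ elements, of which $3^n$ lie in each
direct factor. Hence, for some $c > 0$,
\[
  \dc_{S,n}(G) \ge \mu_n(H) \, \mu_n(K) \ge c n^{-2}.
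\]
\end{example}

We do not settle Conjecture~\ref{conj} for all linear groups. Two subgroups
that contain a common infinite normal subgroup of $G$ are never transverse,
and so our method leaves the following case open.

\begin{question}
Does Conjecture~\ref{conj} hold for linear groups that have an infinite
abelian normal subgroup, for instance for $C_2 \wr \mathbb{Z}^2$?
\end{question}

\medskip

\noindent\textbf{Notation.}
We write $g^h = h^{-1} g h$, and likewise for subsets. The centraliser of a
subset $E \subseteq G$ is $C_G(E)$. Replacing $S$ by
$S \cup S^{-1} \cup \{1\}$ does not change the balls, so we assume
throughout that $1 \in S = S^{-1}$. Thus $B_S(n) = S^n$. Algebraic groups
are linear and are identified with their groups of points over an
algebraically closed field $\Bbbk$. The identity component of $\bG$ is
$\bG^\circ$.

\section{Preliminaries}

This section recalls two facts on word growth and then provides the
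transverse pairs of subgroups needed for Theorem~\ref{thm:linear}.

\subsection{Word growth}
We have $|B_S(n+r)| \le |B_S(n)| \, |B_S(r)|$ for all $n$ and $r$.
Consequently $\lambda = \lim_{n \to \infty} |B_S(n)|^{1/n}$ exists and
\begin{equation} \label{eq:exp}
  |B_S(n)| \ge \lambda^n \qquad \text{for all } n \in \mathbb{N}.
\end{equation}
Exponential word growth means that $\lambda > 1$. If $G$ is not virtually
nilpotent, then Gromov's theorem, in the form proved by van den Dries and
Wilkie~\cite{DW}, gives
\begin{equation} \label{eq:superpoly}
  \lim_{n \to \infty} |B_S(n)|/n^e = \infty
  \qquad \text{for every } e \in \mathbb{N}.
\end{equation}

\subsection{Commuting subgroups of semisimple groups}

\begin{lemma} \label{lem:open}
Let $\bG$ be an algebraic group, $Y$ a variety and
$Z \subseteq Y \times \bG$ a closed subset whose fibres $Z_y$, $y \in Y$,
are subgroups of $\bG$. Then $\{ y \in Y \mid Z_y \text{ is finite} \}$ is
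open in $Y$.
\end{lemma}

\begin{proof}
The group $Z_y$ is finite if and only if its local dimension at $1$ is zero.
By Chevalley's theorem~\cite[13.1.3]{EGA}, the local fibre dimension is
upper semicontinuous on $Z$. Now restrict to the section $y \mapsto (y,1)$.
\end{proof}

For the rest of this subsection, $\bG$ is connected and semisimple. Fix a
maximal torus $\bT$ and a Borel subgroup $\bB \ge \bT$, and let $U_\beta$
denote the root subgroup of a root $\beta$. The \emph{support}
$\supp(\beta)$ is the set of simple roots that occur in $\beta$; it is
connected in the Dynkin diagram. Let $w \in N_{\bG}(\bT)$ represent the
longest element of the Weyl group. Then $w$ preserves every irreducible
component of the root system, and $-w$ permutes the simple roots. On a
component that is not simply laced, $w$ acts as $-1$.

\begin{lemma} \label{lem:borel}
Let $K_1, K_2 \le \bG$ be closed subgroups that are normalised by $\bB$ and
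satisfy $[K_1,K_2] = 1$. Then $K_1 \cap K_2^{\,w}$ is finite.
\end{lemma}

\begin{proof}
The connected group $L = (K_1 \cap K_2^{\,w})^\circ$ is normalised by $\bT$.
It is therefore generated by a subtorus of $\bT$ together with some root
subgroups~\cite[Prop.~13.20]{Bo}. We show that $L$ contains neither a
non-trivial subtorus of $\bT$ nor a root subgroup.

\smallskip

Suppose first that $1 \ne T_1 \le L \cap \bT$ is a torus. Then
$T_1 \le K_1$ and $T_2 = w T_1 w^{-1} \le K_2$. As $\bG$ is semisimple,
some irreducible component $\Psi$ of the root system contains roots that
are non-trivial on $T_1$. Let $\Psi_1$ be the set of these roots. A
reflection in a root of $\Psi \smallsetminus \Psi_1$ permutes $\Psi_1$, and
a reflection in a root of $\Psi_1$ preserves the span of $\Psi_1$. By
irreducibility, $\Psi_1$ and $\Psi$ have the same span.

If $\beta \in \Psi_1$ is positive, then
$U_\beta = [T_1, U_\beta] \le K_1$, since $\bB$ normalises $K_1$. Thus $T_2$
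centralises $U_\beta$, which means that $\beta$ is trivial on $T_2$. It
follows that every root in $\Psi$ is trivial on $T_2$. But the roots in
$w \Psi_1 \subseteq \Psi$ are non-trivial on $T_2$, a contradiction.

\smallskip

Now suppose that $U_\beta \le L$. Then $U_\beta \le K_1$ and
$U_{w\beta} \le K_2$, and exactly one of $\beta$, $w\beta$ is negative.
Interchanging $K_1$ and $K_2$ if necessary, we obtain positive roots
$\gamma$ and $\gamma^* = -w\gamma$, in one component $\Psi$, such that
\[
  U_{-\gamma} \le K_1 \qquad \text{and} \qquad U_{\gamma^*} \le K_2 .
\]
Put $J = \supp(\gamma)$. The normaliser of $K_1$ is a parabolic subgroup
containing $\bB$ and $U_{-\gamma}$. Hence it contains the almost simple
group $\bG_J = \langle U_{\pm\alpha} \mid \alpha \in J \rangle$. The closed
normal subgroup $K_1 \cap \bG_J$ of $\bG_J$ is infinite, so
$\bG_J \le K_1$. In particular, $K_1$ contains the images of the coroots
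$\alpha^\vee$, $\alpha \in J$. Therefore
\begin{equation} \label{eq:orth}
  \text{every root $\eta$ with $U_\eta \le K_2$ is orthogonal to $J$.}
\end{equation}
This shows that $\gamma^* \ne \gamma$, so $\Psi$ is simply laced.

There is a chain of roots $\gamma^* = \eta_0, \eta_1, \ldots, \eta_l$ ending
in the highest root of $\Psi$, with each
$\alpha_i = \eta_i - \eta_{i-1}$ simple. As $\Psi$ is simply laced, we have
$[U_{\eta_{i-1}}, U_{\alpha_i}] = U_{\eta_i}$ in every characteristic. Thus
all $U_{\eta_i}$ lie in $K_2$, and by~\eqref{eq:orth} all $\alpha_i$ are
orthogonal to $J$. In particular, no $\alpha_i$ belongs to $J$. Since the
highest root involves every simple root of $\Psi$, we get
$J \subseteq \supp(\gamma^*)$. These two sets have the same size, so they
are equal. Now~\eqref{eq:orth} says that $\gamma^*$ is orthogonal to itself,
a contradiction.
\end{proof}

We reduce the general case to Lemma~\ref{lem:borel} by degenerating to a
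Borel-fixed point. This is a classical device; compare~\cite{DKK}.

\begin{proposition} \label{pro:generic}
Let $H_1, H_2$ be closed subgroups of a connected semisimple group $\bG$
such that $[H_1,H_2] = 1$. Then $H_1 \cap H_2^{\,g}$ is finite for some
$g \in \bG$.
\end{proposition}

\begin{proof}
Embed $\bG$ in some $\GL_d(\Bbbk)$, and let $\overline{\bG}$ be its closure
in the projective space $\mathbb{P}(\Mat_d(\Bbbk) \oplus \Bbbk)$. Then $\bG$
is open in $\overline{\bG}$, and the conjugation action of $\bG$ extends to
$\overline{\bG}$. The closures of $H_1$ and $H_2$ define a point in a
product of two Hilbert schemes of $\overline{\bG}$. Let $Y_0$ be the
$\bG$-orbit of this point. Its closure $Y$ is a projective variety in which
$Y_0$ is open and dense.

Restrict the two universal families to $Y$ and intersect them with
$Y \times \bG$. This gives closed subschemes
$Z_1, Z_2 \subseteq Y \times \bG$ that are flat over $Y$. Over a point of
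$Y_0$, their fibres have the form $H_1^{\,h}$ and $H_2^{\,h}$, with the same
$h \in \bG$.

For $i,j \in \{1,2\}$, the morphism $Z_i \times_Y Z_j \to Y$ is flat and of
finite type, hence open. The preimage of $Y_0$ is therefore dense in
$Z_i \times_Y Z_j$. Consider the closed conditions
\[
  ab^{-1} \in (Z_i)_y \quad \text{for } a,b \in (Z_i)_y, \qquad
  ab = ba \quad \text{for } a \in (Z_1)_y, \ b \in (Z_2)_y,
\]
together with $1 \in (Z_i)_y$. They hold over $Y_0$, so they hold over all
of $Y$. Thus the points of $(Z_1)_y$ and $(Z_2)_y$ form commuting closed
subgroups of $\bG$, for every $y \in Y$.

By the Borel fixed point theorem~\cite[Thm.~10.4]{Bo}, some $y \in Y$ is
fixed by $\bB$. For this point, $(Z_1)_y \cap (Z_2)_y^{\,w}$ is finite by
Lemma~\ref{lem:borel}. By Lemma~\ref{lem:open}, the same is true on a
neighbourhood of $y$, and this neighbourhood meets $Y_0$. Hence
$H_1^{\,h} \cap H_2^{\,hw}$ is finite for some $h \in \bG$, and we take
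$g = hwh^{-1}$.
\end{proof}

\subsection{Linear groups}
Subalgebras of $\Mat_d(\Bbbk)$ are understood to contain the identity
matrix. By the Cayley--Hamilton theorem, the invertible matrices in a
subalgebra form a group.

\begin{proposition} \label{pro:transverse}
Let $G$ be as in Theorem~\ref{thm:linear}. Then $G$ has exponential word
growth. Moreover, there exist a homomorphism
$\pi \colon G \to \GL_d(\Bbbk)$, a finite set $F \subseteq G$ and
$M \in \mathbb{N}$ such that, whenever two subalgebras
$\cA_1, \cA_2 \subseteq \Mat_d(\Bbbk)$ commute with one another, the
subgroups $\pi^{-1}(\cA_1)$ and $\pi^{-1}(\cA_2)$ are $(F,M)$-transverse.
\end{proposition}

\begin{proof}
View $G$ as a Zariski-dense subgroup of an algebraic group $\mathbf{L}$, and
let $\mathbf{R}$ be the soluble radical of $\mathbf{L}^\circ$. We claim that
$N = G \cap \mathbf{R}$ is finite. Otherwise, $N \cap \overline{N}{}^\circ$
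is a non-trivial soluble normal subgroup of $G$ with connected closure. All
terms of its derived series have connected closure as well. The last
non-trivial term is then an infinite abelian normal subgroup of $G$,
contrary to the hypothesis.

Embed $\bG = \mathbf{L}/\mathbf{R}$ as a closed subgroup of some
$\GL_d(\Bbbk)$. The natural map $\pi \colon G \to \bG$ has finite kernel $N$
and dense image, and $\bG^\circ$ is semisimple and non-trivial. So $G$ is
not virtually soluble, and it has exponential word growth by the Tits
alternative~\cite{Ti}.

The pairs $(\cA_1,\cA_2)$ of commuting subalgebras form a closed subset $P$
of a finite union of products of Grassmannians. Put
$Y = P \times \bG \times \bG$. For $y = (\cA_1,\cA_2,g,h) \in Y$ and
$f \in \bG$, consider the group
\[
  Z_{y,f} = \bG \cap \cA_1^{\,g} \cap \cA_2^{\,hf}.
\]
By Lemma~\ref{lem:open}, the set
$\Omega = \{ (y,f) \mid Z_{y,f} \text{ is finite} \}$ is open in
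$Y \times \bG$.

Fix $y \in Y$. Proposition~\ref{pro:generic}, applied to the subgroups
$\bG^\circ \cap \cA_i$ of $\bG^\circ$, provides $g_0$ such that
$\bG^\circ \cap \cA_1 \cap \cA_2^{\,g_0}$ is finite. As $\bG^\circ$ has
finite index in $\bG$, it follows that $(y, h^{-1} g_0 g) \in \Omega$. The
open set $\{ f \in \bG \mid (y,f) \in \Omega \}$ is thus non-empty, and so
it meets $\pi(G)$.

Hence the open sets $\{ y \in Y \mid (y,\pi(f)) \in \Omega \}$, for
$f \in G$, cover $Y$. Since $Y$ is Noetherian, finitely many of them
suffice, say those with $f \in F$. Finally, each $Z_{y,f}$ is the
intersection of $\bG$ with a linear subspace. By B\'ezout's theorem, the
finite ones have at most $M_0$ elements, where $M_0$ is the degree of the
closure of $\bG$ in $\Mat_d(\Bbbk)$. The assertion holds with
$M = M_0 |N|$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:linear} and~\ref{thm:density}}

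We begin with the deduction of Theorem~\ref{thm:linear}. It uses a standard
convexity estimate, valid in any finitely generated group. Let
$x, y_1, \ldots, y_m$ be independent random elements with law $\mu_n$. By
Jensen's inequality,
\begin{equation} \label{eq:jensen}
  \mathbb{P} \big( x \in C_G(\{y_1, \ldots, y_m\}) \big)
  = \mathbb{E} \big[ \mu_n(C_G(x))^m \big] \ge \dc_{S,n}(G)^m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:linear}, assuming
Theorem~\ref{thm:density}]
Take $\pi \colon G \to \GL_d(\Bbbk)$ from
Proposition~\ref{pro:transverse}. By Theorem~\ref{thm:density}, there is a
constant $C_0$ such that
\begin{equation} \label{eq:algebras}
  \mu_n \big( \pi^{-1}(\cA_1) \big) \, \mu_n \big( \pi^{-1}(\cA_2) \big)
  \le C_0/n
\end{equation}
for all $n$ and all pairs of commuting subalgebras $\cA_1, \cA_2$.

Put $m = d^2 + 1$. Among the matrices $\pi(y_1), \ldots, \pi(y_m)$, one
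always lies in the linear span of the others. The event
in~\eqref{eq:jensen} is symmetric in $y_1, \ldots, y_m$. Hence, with
probability at least $\dc_{S,n}(G)^m/m$, we have both
\[
  x \in C_G(\{y_1, \ldots, y_{m-1}\}) \quad \text{and} \quad
  \pi(y_m) \in \operatorname{span} \{ \pi(y_1), \ldots, \pi(y_{m-1}) \}.
\]
Now condition on $y_1, \ldots, y_{m-1}$. Let $\cA_2$ be the subalgebra
generated by their images, and let $\cA_1$ be its centraliser in
$\Mat_d(\Bbbk)$. The displayed event implies that $\pi(x) \in \cA_1$ and
$\pi(y_m) \in \cA_2$. By independence and~\eqref{eq:algebras}, its
conditional probability is at most $C_0/n$. Therefore
\[
  \dc_{S,n}(G) \le (m C_0/n)^{1/m},
\]
and $\kappa = 1/m$ does not depend on $S$.
\end{proof}

We turn to Theorem~\ref{thm:density}. Let $G$ be any group with finite
generating set $S$, and let $H, K \le G$ be $(F,M)$-transverse. Choose $r$
with $F \subseteq B_S(r)$, fix $n \in \mathbb{N}$ and put
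\[
  X = H \cap B_S(n), \qquad Y = K \cap B_S(n).
\]
For every $x \in B_S(n)$, fix an expression as a product of exactly $n$
elements of $S$. For $0 \le k \le n$, let $x_k$ denote the product of the
first $k$ factors. Thus $x_0 = 1$, $x_n = x$ and
\[
  x_k \in B_S(k), \qquad x_k^{-1} x \in B_S(n-k).
\]

Let $(x,y) \in X \times Y$. By transversality, we can choose for each $k$ an
element $f_k = f_k(x,y) \in F$ with $|H^{x_k} \cap K^{y_k f_k}| \le M$. We
define
\[
  c_k = y_k f_k x_k^{-1} \qquad \text{and} \qquad
  \Gamma(x,y) = \{ c_0, c_1, \ldots, c_n \} \subseteq G.
\]
Conjugating by $x_k^{-1}$, we see that
\begin{equation} \label{eq:small}
  |H \cap K^c| \le M \qquad \text{for all } c \in \Gamma(x,y).
\end{equation}
Multiplication by $c_k$ and $c_k^{-1}$ exchanges the initial segments of $x$
and $y$:
\begin{equation} \label{eq:exchange}
  c_k x = y_k \cdot f_k \cdot (x_k^{-1} x), \qquad
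  c_k^{-1} y = x_k \cdot f_k^{-1} \cdot (y_k^{-1} y).
\end{equation}
In particular, both elements lie in $B_S(n+r)$.

The next two lemmata bound the sizes of the sets $\Gamma(x,y)$ in opposite
directions.

\begin{lemma} \label{lem:recover}
With the notation above,
\[
  \sum_{(x,y) \in X \times Y} |\Gamma(x,y)|
  \le M \, |B_S(r)|^2 \, |B_S(n)|^2 .
\]
\end{lemma}

\begin{proof}
The left-hand side counts the triples $(x,y,c)$ with
$(x,y) \in X \times Y$ and $c \in \Gamma(x,y)$. By~\eqref{eq:exchange}, the
map $(x,y,c) \mapsto (cx, c^{-1}y)$ sends them into
$B_S(n+r) \times B_S(n+r)$. It suffices to show that its fibres have at most
$M$ elements.

Fix $(x,y,c)$, and let $(x',y',c')$ have the same image. Then
\[
  c^{-1} c' = x (x')^{-1} \in H \qquad \text{and} \qquad
  c' c^{-1} = y' y^{-1} \in K.
\]
Hence $c^{-1} c' = (c' c^{-1})^c$ lies in $H \cap K^c$.
By~\eqref{eq:small}, there are at most $M$ possibilities for $c'$, and each
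of them determines $x'$ and $y'$.
\end{proof}

\begin{lemma} \label{lem:many}
Let $x \in X$, let $D > 0$ be real and put $A = |S| \, |F|$. The number of
$y \in Y$ with $|\Gamma(x,y)| \le D$ is at most
\[
  Q(n,D) = |F| \sum_{0 \le i \le D|F|} \binom{n}{i} A^i .
\]
\end{lemma}

\begin{proof}
Suppose that $|\Gamma(x,y)| \le D$. Then the pairs $(c_k,f_k)$, for
$0 \le k \le n$, take at most $D|F|$ different values. Put $a_1 = 0$. Given
$a_i$, let $b_i$ be the largest index with
$(c_{b_i}, f_{b_i}) = (c_{a_i}, f_{a_i})$. If $b_i < n$, put
$a_{i+1} = b_i + 1$ and continue. Each round uses a new value, so the
process ends with $b_j = n$ for some $j \le D|F|$.

If $(c_a,f_a) = (c_b,f_b)$, then $y_a f_a x_a^{-1} = y_b f_a x_b^{-1}$.
Consequently,
\[
  y_{a_i}^{-1} y_{b_i}
  = f_{a_i} \big( x_{a_i}^{-1} x_{b_i} \big) f_{a_i}^{-1}
  \qquad \text{for } 1 \le i \le j.
\]
The element $y$ is the product of these $j$ elements, interlaced with the
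$j-1$ generators $y_{b_i}^{-1} y_{b_i+1} \in S$. Since $x$ is fixed, $y$ is
therefore determined by the set
$\{ b_1, \ldots, b_{j-1} \} \subseteq \{ 0, \ldots, n-1 \}$, by $j$ elements
of $F$ and by $j-1$ elements of $S$. This leaves at most
$|F| \binom{n}{j-1} A^{j-1}$ possibilities for each $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Count the pairs $(x,y) \in X \times Y$ with $|\Gamma(x,y)| > D$ by
Lemma~\ref{lem:recover}, and the remaining pairs by Lemma~\ref{lem:many}.
After division by $|B_S(n)|^2$, this gives
\begin{equation} \label{eq:main}
  \mu_n(H) \, \mu_n(K)
  \le \frac{M \, |B_S(r)|^2}{D} + \frac{Q(n,D)}{|B_S(n)|}
  \qquad \text{for all } D > 0.
\end{equation}
Let $\varepsilon_n$ be the infimum of the right-hand side over $D$; it does
not depend on $H$ or $K$. For fixed $D$, the function $Q(n,D)$ is a
polynomial in $n$. As $G$ is not virtually nilpotent,
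\eqref{eq:superpoly} yields
$\limsup_n \varepsilon_n \le M |B_S(r)|^2/D$ for every $D$. Hence
$\varepsilon_n \to 0$.

Suppose now that $\lambda > 1$. Choose $0 < \theta < 1$ so small that
$\rho = (eA/\theta)^\theta < \lambda$, and take $D = \theta n/|F|$. Then
\[
  Q(n,D) \le |F| \, (A/\theta)^{\theta n}
  \sum_{i=0}^{n} \binom{n}{i} \theta^i \le |F| \, \rho^n .
\]
By~\eqref{eq:exp}, the right-hand side of~\eqref{eq:main} is at most
\[
  \frac{M \, |F| \, |B_S(r)|^2}{\theta n} + |F| \, (\rho/\lambda)^n ,
\]
which is bounded by $C/n$ for a suitable constant $C$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:betti}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $G$ is virtually nilpotent, it has an infinite abelian normal subgroup,
namely the centre of a torsion-free nilpotent normal subgroup of finite
index. Any $m$-element subset $E = E'$ of it has the required property.

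Suppose that $G$ is not virtually nilpotent. We may assume that
$F \ne \varnothing$. Let $y_1, \ldots, y_m$ be independent with law $\mu_n$,
and put $E_0 = \{ y_1, \ldots, y_m \}$. By~\eqref{eq:jensen}, the expected
value of $\mu_n(C_G(E_0))$ is at least $\dc_{S,n}(G)^m$. The probability
that $|E_0| < m$ is at most $m^2/|B_S(n)|$, which tends to zero. Hence, for
infinitely many $n$, there is an $m$-element set $E_0$ with
\[
  \mu_n(C_G(E_0)) \ge \tfrac12 \dc_S(G)^m .
\]
If $n$ is large enough, Theorem~\ref{thm:density} shows that $C_G(E_0)$ is
not $(F,m)$-transverse to itself. So there are $g,h \in G$ with
$|C_G(E_0)^g \cap C_G(E_0)^{hf}| > m$ for all $f \in F$. We take
$E = E_0^{\,g}$ and $E' = E_0^{\,h}$.
\end{proof}

For the corollary we use a quantitative variant of the cocycle method of
Peterson and Thom~\cite{PT}. Let $\cU$ be the algebra of operators
affiliated with the group von Neumann algebra of $G$. Right $\cU$-modules
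have a dimension that is additive in short exact sequences and continuous
under directed unions~\cite[Ch.~8]{Lu}. The rank $\rk(v) = \dim (v\cU)$ of
an element $v \in \cU$ satisfies
\[
  \rk(u+v) \le \rk(u) + \rk(v), \qquad
  \rk(uv) \le \min \{ \rk(u), \rk(v) \},
\]
and the rank of a projection is its trace. With $G$ acting on $\cU$ by left
multiplication, the first $\ell^2$-Betti number of $G$ equals
$\dim H^1(G,\cU)$; see~\cite[\S 2]{PT}.

A cocycle is a map $c \colon G \to \cU$ with $c(gh) = c(g) + g \, c(h)$. It
defines an affine action $g \ast v = gv + c(g)$ of $G$ on $\cU$, and this
action preserves the rank of differences.

\begin{lemma} \label{lem:cocycle}
Let $E \subseteq G$ be finite and non-empty.
\begin{enumerate}[\rm (i)]
\item Every $u \in \cU$ satisfies
  $\rk(u) \le |E|^{-1} + \sum_{e \in E} \rk((1-e)u)$.
\item For every cocycle $c$ there exists $v \in \cU$ such that
  $\rk(a \ast v - v) \le |E|^{-1}$ for all $a \in C_G(E)$.
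\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta = \sum_{e \in E} (1-e)^* (1-e)$. Its kernel in $\ell^2(G)$
consists of the $\langle E \rangle$-invariant vectors. The projection $p$
onto this kernel has trace $1/|\langle E \rangle|$, read as $0$ if
$\langle E \rangle$ is infinite. Thus $\rk(p) \le |E|^{-1}$. Functional
calculus provides $\Delta^+ \in \cU$ with $\Delta^+ \Delta = 1 - p$, and
$\Delta^+$ commutes with every element of $C_G(E)$.

Part (i) follows from
\[
  u = pu + \sum\nolimits_{e \in E} \Delta^+ (1-e)^* (1-e) u .
\]

For (ii), put $v = \sum_{e \in E} \Delta^+ (1-e)^* c(e)$ and let
$a \in C_G(E)$. For $e \in E$, the equation $c(ae) = c(ea)$ reads
$(1-e) c(a) = (1-a) c(e)$. Multiply on the left by $\Delta^+ (1-e)^*$ and
sum over $e$. This gives $(1-p) c(a) = (1-a) v$, that is,
$a \ast v - v = p \, c(a)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
Finite groups have first $\ell^2$-Betti number zero. So let $G$ be infinite
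with $\dc_S(G) > 0$; we show that $\dim H^1(G,\cU) = 0$.

Let $c$ be a cocycle and let $m \in \mathbb{N}$. Apply
Theorem~\ref{thm:general} with $F = S$ and with $m^2$ in place of $m$. For
the resulting sets $E$ and $E'$, choose $v$ and $v'$ as in
Lemma~\ref{lem:cocycle}(ii).

Fix $s \in S$, put $v_s = s^{-1} \ast v'$, and choose an $m$-element subset
$A_s$ of $C_G(E) \cap C_G(E')^s$. For $a \in A_s$ we have
$s a s^{-1} \in C_G(E')$. Hence both $a \ast v - v$ and $a \ast v_s - v_s$
have rank at most $m^{-2}$. Subtracting one from the other, we obtain
\[
  \rk \big( (1-a)(v - v_s) \big) \le 2 m^{-2}
  \qquad \text{for all } a \in A_s .
\]
Lemma~\ref{lem:cocycle}(i), applied to $A_s$, now gives
$\rk(v - v_s) \le 3/m$. Since $1 \in S = S^{-1}$ and $v_1 = v'$, it follows
that
\[
  \rk(s \ast v' - v') \le 6/m \qquad \text{for all } s \in S.
\]

The cocycle $c'(g) = g \ast v' - v'$ is cohomologous to $c$. A cocycle is
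determined by its values on $S$, so the module $c' \cU$ embeds in
$\bigoplus_{s \in S} c'(s) \, \cU$. Hence the class of $c$ generates a
submodule of $H^1(G,\cU)$ of dimension at most $6|S|/m$. As $m$ is
arbitrary, every cyclic submodule of $H^1(G,\cU)$ has dimension zero. By
additivity and continuity, $\dim H^1(G,\cU) = 0$.
\end{proof}

\end{document}
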